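\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Large deviations via the Lamperti transformation]{Large deviations via the Lamperti transformation: the $GI/GI/1$ processor-sharing queue in steady state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stationary $GI/GI/1$ processor-sharing queue with load $\rho<1$. We prove that the queue length $Q$ and the sojourn time of a job of given size always have exponential tails, and we determine their decay rates. These are the stability thresholds of a nonlinear Volterra equation. Interarrival and service times need only have finite means. The proof uses the Lamperti transformation, which turns the queue into a branching process when arrivals are Poisson. For renewal arrivals the branching property is lost, but we show that its exponential martingales survive. When interarrival times have a finite squared coefficient of variation $c_a^2$, the same idea gives an identity for $\E Q$ and the bound $\E Q\le(5+4c_a^2)/(1-\rho)$, valid for all service distributions. It also shows that $(1-\rho)Q$ converges in heavy traffic to a unit exponential variable for every service distribution with infinite variance.
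\end{abstract}

\maketitle

\section{Introduction}

Exact results on the processor-sharing (PS) queue with general service times rest almost entirely on Poisson arrivals. Under that assumption the stationary queue length is geometric whatever the service distribution, and a time change turns each busy period into a branching process. Both facts fail for renewal arrivals. The queue is then a measure-valued Markov process whose invariant law is unknown. The random walk methods of the $GI/GI/1$ queue describe the workload, and the workload can have infinite mean while the queue length has an exponential tail. The idea of this paper is that the exponential martingales of the branching process remain available for renewal arrivals, up to an error that does not grow with the size of the queue. This is enough to find the tail exponent of the queue length, to bound its mean, and to take its heavy traffic limit.

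\subsection*{The processor-sharing queue}
A single server of unit speed is shared equally by the jobs present. Interarrival times are i.i.d.\ copies of $A$, service requirements are i.i.d.\ copies of $S$, and the load is $\rho=\E S/\E A<1$. We write $Q$ for the stationary queue length, and $T(x)$ for the stationary sojourn time of a job of size $x$. For Poisson arrivals $\P(Q\ge n)=\rho^n$; see Kelly~\cite{Kelly}.

\subsection*{The Lamperti transformation}
Measure time by the amount of service that each job present receives. On this clock, a job is an individual whose life length is its service requirement. For Poisson arrivals these individuals form a Crump--Mode--Jagers (CMJ) branching process, as shown by Kitayev and Yashkov~\cite{KY} and exploited by Grishechkin~\cite{G92}. Lambert, Simatos and Zwart~\cite{LSZ} combined this time change with Lambert's description~\cite{Lambert} of binary CMJ processes as local times of L\'evy processes, and obtained the diffusion limit of the $M/G/1$-PS queue under a second moment assumption. They point to two directions that their results do not reach: renewal arrivals, and service times of infinite variance. We treat both at once, in steady state.

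\subsection*{Large deviations of the PS queue}
For $\theta\ge0$, consider the equation
\begin{equation}\label{eq:intro}
\E\exp\Bigl(\theta\ind{S>s}+\int_{(s-S)^+}^{s}\varphi(y)\,dy-\varphi(s)A\Bigr)=1,\qquad s\ge0,
\end{equation}
in the unknown function $\varphi\ge0$. Let $\theta^*$ be the supremum of the $\theta$ for which it has a bounded solution. Our main result, Theorem~\ref{thm:LD}, states that
\[
\lim_{n\to\infty}\frac1n\log\P(Q\ge n)=-\theta^*,
\]
and that $0<\theta^*<\infty$, except in the trivial case where $S\le A$ almost surely. The same theorem gives the decay rate of $T(x)$, with a different source term in \eqref{eq:intro}. Only first moments are assumed, so light and heavy tails are covered together. Equation~\eqref{eq:intro} plays for the PS queue length the role that $\E e^{\theta(S-A)}=1$ plays for the workload in Kingman's work~\cite{King64}.

To our knowledge, these decay rates were not known for general $A$ and $S$. The closest results concern sojourn times. Mandjes and Zwart~\cite{MZ} find the decay rate of the unconditional sojourn time in the $GI/GI/1$-PS queue, for a class of light-tailed service distributions. Egorova and Zwart~\cite{EZ} study the tail of $T(x)$ for Poisson arrivals, through the branching structure. For Poisson arrivals, \eqref{eq:intro} is the usual integral equation for the generating function of a CMJ process; see~\cite{G92}, and Xu~\cite{Xu} for its continuous analogue. Our martingale lets the parameter of Kingman's martingale vary along the Lamperti clock.

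\subsection*{Mean queue length and heavy traffic}
Let $c_a^2$ and $c_s^2$ be the squared coefficients of variation of $A$ and $S$, and assume that $c_a<\infty$. Theorem~\ref{thm:mean} expresses the difference between $\E Q$ and its Poisson value $\rho/(1-\rho)$, and deduces that
\[
\E Q\le\frac{5+4c_a^2}{1-\rho}
\]
for every service distribution. This is a counterpart of Kingman's bound~\cite{King62} in which the variance of $S$ does not appear. Earlier work on $\E Q$ for non-Poisson arrivals gives approximations and special cases; see Sengupta~\cite{Sengupta} and Brandt and Brandt~\cite{BB}.

In heavy traffic, Grishechkin~\cite{G94} obtained the exponential limit of the stationary queue length, and Gromoll~\cite{Gromoll} the diffusion limit. Both need at least two moments for $S$. For infinite variance, a problem also raised by Zwart~\cite{Zwart}, Lambert and Simatos~\cite{LS} and Xu~\cite{Xu} describe the limit of busy periods for Poisson arrivals and Pareto service times. Theorem~\ref{thm:HT} shows that $(1-\rho)\E Q\to(c_a^2+c_s^2)/(1+c_s^2)$ for every $S$. If $c_s=\infty$, the limit is $1$ and $(1-\rho)Q$ converges to a unit exponential variable. No regularity of the tail of $S$ is required. The proofs use a test function corrected by the residual interarrival time, a device that we take from Miyazawa~\cite{Miyazawa} and Braverman, Dai and Miyazawa~\cite{BDM}.

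\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and collects elementary facts on the queue. Section~\ref{sec:volterra} introduces the Volterra equation and relates it to the Lamperti transform of the queue. The main theorem is stated and proved in Section~\ref{sec:LD}. Section~\ref{sec:HT} treats the mean and heavy traffic, and Section~\ref{sec:disc} discusses the scope of the results. One analytic lemma is proved in the Appendix.

\section{Notation and preliminary results}\label{sec:prelim}

Throughout, $A$ and $S$ are independent, strictly positive and of finite mean. We set $\lambda=1/\E A$, $\rho=\lambda\E S<1$, $\delta=1-\rho$ and $\bar F(y)=\P(S>y)$. The pairs $(S_k,A_k)$ are i.i.d.\ copies of $(S,A)$, and $\Fcal_k$ is generated by the first $k$ of them. Job $k$ has size $S_k$ and arrives at time $t_k=A_1+\dots+A_{k-1}$, so that $t_1=0$. The letters $c$ and $C$ denote positive finite constants whose value may change.

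\subsection*{States and monotonicity}
A state is a finite family $\chi=(\chi_i)$ of residual service requirements in $(0,\infty]$. A job with infinite residual is called permanent. We write $|\chi|$ for the number of jobs, $\langle f,\chi\rangle=\sum_if(\chi_i)$, and $\chi+S$ for the state with one more job of size $S$. States are ordered coordinatewise, an absent job having residual $0$.

Let $\chi(t)$ be the state at time $t$, $Q(t)=|\chi(t)|$, and $R(t)$ the time to the next arrival. Let $X_k$ be the state found by job $k$. The initial state is $X_1$. In the absence of arrivals, $\chi$ becomes after time $t$
\[
F_t\chi=((\chi_i-h)^+),\qquad h=\sup\Bigl\{h'\ge0:\sum_i\min(\chi_i,h')\le t\Bigr\}.
\]

\begin{lemma}\label{lem:mono}
Enlarging the initial state or the job sizes increases $\chi(t)$ for every $t$. If, in addition, the interarrival times are decreased, then $X_k$ increases for every $k$.
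\end{lemma}

\begin{proof}
The quantity $h$ is nonincreasing in $\chi$ and nondecreasing in $t$. Hence $F_t\chi$ is nondecreasing in $\chi$ and nonincreasing in $t$. Use induction on $X_{k+1}=F_{A_k}(X_k+S_k)$.
\end{proof}

\subsection*{Steady state}
Let $N=\inf\{k\ge1:X_{k+1}=\varnothing\}$. If the queue starts empty, then $\E N<\infty$ and the queue regenerates at $t_{N+1}$; see Asmussen~\cite{Asmussen}, Chapters VI and X. The stationary state $X$ found by an arrival, and the time-stationary pair $(\chi_\infty,R)$, are defined for $g\ge0$ by
\begin{equation}\label{eq:cycle}
\E g(X)=\frac1{\E N}\E\sum_{k\le N}g(X_k),\qquad
\E g(\chi_\infty,R)=\frac\lambda{\E N}\E\int_0^{t_{N+1}}g(\chi(t),R(t))\,dt.
\end{equation}
These are also the almost sure long-run averages. We set $Q=|\chi_\infty|$, and we let $T(x)$ be the sojourn time of a job of size $x$ that finds the state $X$. If $(S,A)$ is independent of $X$, then $F_A(X+S)$ has the law of $X$, and
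\begin{equation}\label{eq:palm}
\E g(\chi_\infty,R)=\lambda\E\int_0^Ag(F_t(X+S),A-t)\,dt.
\end{equation}
In particular $R$ has density $\lambda\P(A>y)$ and mean $(1+c_a^2)/(2\lambda)$. The residual of job $k$ moves from $S_k$ to $0$ at speed $1/Q(t)$, so Wald's identity gives
\begin{equation}\label{eq:little}
\E\bigl[\langle g,\chi_\infty\rangle/Q;\,Q>0\bigr]=\lambda\int_0^\infty g(y)\bar F(y)\,dy.
\end{equation}
Taking $g=1$ gives $\P(Q=0)=\delta$.

\begin{lemma}\label{lem:palm}
\textup{(i)} Let $f\ge0$ be bounded and nondecreasing. If $\E e^{\langle f,\chi_\infty\rangle}<\infty$, then $\E e^{\langle f,X\rangle}<\infty$.

\textup{(ii)} If $\liminf n^{-1}\log\P(|X|\ge n)\ge-\theta>-\infty$, the same holds with $Q$ in place of $|X|$.
\end{lemma}

\begin{proof}
Let $X'=F_A(X+S)$, let $g\ge0$ be nondecreasing, and put $\eta=\P(A<a)$ for some $a>0$. By \eqref{eq:palm}, $\E g(\langle f,\chi_\infty\rangle)\ge\lambda a\,\E[g(\langle f,X'\rangle);A\ge a]$. Moreover $\langle f,X'\rangle\le\langle f,X\rangle+\|f\|_\infty$, and $A$ is independent of $X$. Therefore
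\[
\E g(\langle f,X\rangle)\le(\lambda a)^{-1}\E g(\langle f,\chi_\infty\rangle)+\eta\,\E g(\langle f,X\rangle+\|f\|_\infty).
\]
Since $A>0$, we can make $\eta$ arbitrarily small. For (i), take $g(y)=e^{y\wedge M}$ and $\eta e^{\|f\|_\infty}\le1/2$, and let $M\to\infty$. For (ii), take $f=1$ and $g(y)=\ind{y\ge n}$, and iterate $j=\lfloor\varepsilon n\rfloor$ times to get
\[
\P(|X|\ge n)\le\frac{\P(Q\ge n-j)}{\lambda a(1-\eta)}+\eta^j.
\]
If $\eta^\varepsilon<e^{-\theta}$, the last term is negligible, and so $\liminf n^{-1}\log\P(Q\ge n)\ge-\theta/(1-\varepsilon)$. Let $\varepsilon\to0$.
\end{proof}

\section{PS queues, the Lamperti transformation and a Volterra equation}\label{sec:volterra}

\subsection*{The Volterra equation}
Let $\Lambda:[0,\infty)\to[0,\infty)$ be the inverse of the concave function $y\mapsto-\log\E e^{-yA}$, and put $\Lambda(\infty)=\infty$. It is increasing and convex, with $\Lambda(0)=0$ and $\Lambda'(0)=\lambda$.

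We fix $x\ge0$. The value $x=0$ will correspond to $Q$, and $x>0$ to $T(x)$. Let $m_0(s)=\ind{s\ge0}$, and $m_x(s)=\min(s^+,x)$ if $x>0$. Given $\theta\ge0$ and a measurable $\varphi:[0,\infty)\to[0,\infty]$, define
\[
\Psi(s)=\theta m_x(s)+\int_0^{s^+}\varphi,\qquad w(s,r)=\int_{(s-r,s]}d\Psi,\qquad \ell(s)=\log\E e^{w(s,S)}.
\]
Note that $0\le\ell\le\Psi$. The equation of interest is
\begin{equation}\label{eq:volterra}
\varphi(s)=\Lambda(\ell(s)),\qquad s\ge0.
\end{equation}
Where $\varphi(s)$ is finite, it reads $\E\exp(w(s,S)-\varphi(s)A)=1$, which for $x=0$ is \eqref{eq:intro}. We call $\varphi$ a supersolution if $\varphi\ge\Lambda(\ell)$.

The right-hand side of \eqref{eq:volterra} is nondecreasing and convex in $(\theta,\varphi)$. Its iterates started from $\varphi=0$ are locally bounded and continuous in $\theta$. They increase to a solution $\varphi_\theta$, which lies below every supersolution. For each $s$, the map $\theta\mapsto\varphi_\theta(s)$ is therefore nondecreasing, convex and left-continuous. By Gronwall's lemma, there is no other locally bounded solution. We write $\Psi_\theta,w_\theta$ for the associated functions, and omit $\theta$ when it is fixed. Define
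\[
\theta_x^*=\sup\{\theta\ge0:\varphi_\theta\text{ is bounded}\}.
\]

\begin{lemma}\label{lem:basic}
Let $\varphi=\varphi_\theta$ and $s_\infty=\sup\{s:\Psi(s)<\infty\}$.

\textup{(i)} We have $s_\infty>0$, and $\Psi(s_\infty-)=\infty$ if $s_\infty<\infty$.

\textup{(ii)} If $\varphi\le B$ on $[0,L]$, then $\varphi-C\Psi$ is nonincreasing there, with $C$ depending only on $B$ and $\Lambda$. Hence $\varphi\mathbf 1_{[0,L]}$ has total variation at most $2B+2C\Psi(L)$, and
\begin{equation}\label{eq:harnack}
\varphi(s)\le e^{C(s-t)}\varphi(t),\qquad x\le t\le s\le L.
\end{equation}

\textup{(iii)} If $\varphi$ is not bounded, then $\sup_{v<s_\infty}w(v,r)=\infty$ for every $r>0$.
\end{lemma}

\begin{proof}
If $\Psi(s)<\infty$, keep $\varphi$ on $[0,s]$, replace it by $\Lambda(\Psi(s)+1)$ on $(s,s+h]$, and by $\infty$ afterwards. For small $h$ this is a supersolution, so $\Psi(s+h)<\infty$. This proves (i).

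Since $e^{\ell(s)-\Psi(s)}=\E e^{-\Psi(s-S)}$, the function $\ell-\Psi$ is nonincreasing on $[0,s_\infty)$. Thus $\varphi(s)-\varphi(t)\le C(\Psi(s)-\Psi(t))$ for $t\le s\le L$, where $C$ is the Lipschitz constant of $\Lambda$ on $[0,\Lambda^{-1}(B)]$. Beyond $x$ we have $d\Psi=\varphi\,ds$, and \eqref{eq:harnack} follows from Gronwall's lemma.

If $s_\infty<\infty$, then (iii) follows from (i). Suppose that $s_\infty=\infty$ and $w(\cdot,r)\le B$. For $s\ge r$ there is $t\in[s-r,s]$ with $\varphi(t)\le B/r$. Then $\ell(s)\le\ell(t)+w(s,r)\le\Lambda^{-1}(B/r)+B$. For $s<r$ we have $\ell(s)\le\Psi(r)$. So $\varphi$ is bounded.
\end{proof}

The lower bound in Theorem~\ref{thm:LD} will come from unbounded solutions, and the upper bound from integrable ones. The next lemma shows that there is no gap between the two. It is proved in the \textup{Appendix}.

\begin{lemma}\label{lem:key}
\textup{(i)} Assume that $\P(S>A)>0$. If $\varphi_{\theta'}$ is bounded and $\theta<\theta'$, then $\varphi_\theta$ is integrable.

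\textup{(ii)} If $\varphi_\theta$ is integrable, then for all large $K$ so is the solution with parameter $\theta+1/K$ and with $A$ replaced by $A\wedge K$.
\end{lemma}

An integrable solution is bounded, because $\ell\le\Psi(\infty)$. Replacing $A$ by $A\wedge K$ increases $\Lambda$, and hence the solution. So (ii) with $\theta=0$ gives $\theta_x^*>0$.

\subsection*{The Poisson case}
Let $u=\sum_{k\ge1}(\lambda\bar F)^{*k}$. Put $W(s)=1+\int_0^su$ for $s\ge0$, and $W(s)=0$ for $s<0$. This is the scale function of the L\'evy process used in \cite{Lambert,LSZ}. We have $\int u=\rho/\delta$ and
\begin{equation}\label{eq:renewal}
u(s)=\lambda\bar F(s)+\lambda\bar F*u(s)=\lambda\E[W(s)-W(s-S)].
\end{equation}
If $A$ is exponential, then $\Lambda(\ell)=\lambda(e^\ell-1)$. By \eqref{eq:renewal}, the solution for $x=0$ is then
\begin{equation}\label{eq:poisson}
\varphi_\theta=\frac{(e^\theta-1)u}{1-(e^\theta-1)(W-1)},
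\end{equation}
as long as the denominator is positive. With the next lemma this gives $\theta_0^*=\log(1/\rho)$, as it should.

\begin{lemma}\label{lem:u}
For every service distribution, $u\le4\lambda$.
\end{lemma}

\begin{proof}
By \eqref{eq:renewal}, $u\le\lambda W$ and $u-\lambda W$ is nonincreasing. Hence $W(s)\le e^{\lambda s}$, and $u(s)\le e^{\lambda(s-t)}u(t)$ for $t\le s$. Let $h=\lambda^{-1}\log2$. For $s<h$ we get $u(s)\le2\lambda$. For $s\ge h$, the subadditivity of renewal functions gives
\[
2\ge W(h)\ge\int_{s-h}^su\ge u(s)\,\frac{1-e^{-\lambda h}}\lambda=\frac{u(s)}{2\lambda}.\qedhere
\]
\end{proof}

\subsection*{Connection between the queue and the equation}
Start the queue from a state $\chi$. Its first busy period consists of the initial jobs and of jobs $1,\dots,N$. Let $\zeta\le\infty$ be the time at which it ends, and put
\[
V(t)=\int_0^{t\wedge\zeta}\frac{ds}{Q(s)},\qquad b_k=V(t_k).
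\]
On the clock $V$, job $k\le N$ lives during $[b_k,b_k+S_k)$, and an initial job lives during $[0,\chi_i)$. Let $\chi^y$ be the family of residual life lengths at clock time $y$, and let $Z(y)=|\chi^y|$. Then $Z(V(t))=Q(t)$ for $t<\zeta$, and real time is given by $dt=Z(y)\,dy$. So the busy period is the Lamperti transform of $Z$. If there is a permanent job, then $\zeta=\infty$ and $V(\infty)\ge\sum_kA_k/(|\chi|+k)=\infty$ almost surely. Define
\[
Y(v)=Z(v)\quad\text{if }x=0,\qquad Y(v)=\int_{(v-x)^+}^vZ(y)\,dy\quad\text{if }x>0.
\]

Fix $0\le y\le v<s_\infty$. Let $\nu$ be the number of jobs $k\le N$ with $b_k\le y$. It is almost surely finite. The event $\{k\le\nu\}$ and the time $b_k$ are $\Fcal_{k-1}$-measurable. Let $\tau=\int_0^yZ$, so that $t_\nu\le\tau\le t_{\nu+1}$, and put
\[
\psi(t)=\varphi(v-V(t))\ind{t\le\tau},\qquad
H=\langle w(v-y,\cdot),\chi^y\rangle+\theta\int_{(v-y,v]}Z(v-s)\,dm_x(s).
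\]
We will use two cases:
\begin{equation}\label{eq:H}
H=\theta Y(v)\ \text{ if }y=v,\qquad H=\langle w(x,\cdot),\chi^{y}\rangle\ \text{ if }y=v-x.
\end{equation}

\begin{lemma}\label{lem:balance}
We have
\begin{equation}\label{eq:balance}
\langle w(v,\cdot),\chi\rangle+\sum_{k\le\nu}w(v-b_k,S_k)=H+\int_0^\infty\psi(t)\,dt.
\end{equation}
Let $\Gamma$ bound the total variation of $\varphi\mathbf1_{[0,v]}$, and let
\[
M=\prod_{k\le\nu}\exp\bigl(w(v-b_k,S_k)-\varphi(v-b_k)A_k\bigr).
\]
Then $\E M\le1$ and
\begin{equation}\label{eq:M}
\bigl|\log M-H+\langle w(v,\cdot),\chi\rangle\bigr|\le\Gamma\max_{k\le\nu}A_k.
\end{equation}
\end{lemma}

\begin{proof}
Consider a job that lives during $[b,b+r)$, with $b\le y$. Then $w(v-b,r)$ is the $d\Psi$-measure of the set of $s$ with $v-s\in[b,b+r)$. The part $s\le v-y$ has measure $w(v-y,b+r-y)$ if the job is alive at $y$, and $0$ otherwise. The parts $s>v-y$, summed over all jobs, give $\int_{(v-y,v]}Z(v-s)\,d\Psi(s)$. The contribution of $\varphi$ to this integral is $\int_0^y\varphi(v-y')Z(y')\,dy'=\int\psi$. This proves \eqref{eq:balance}.

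By \eqref{eq:volterra}, each factor of $M$ has conditional mean $1$. The products up to $\nu\wedge n$ thus form a martingale, and Fatou's lemma gives $\E M\le1$. Finally, by \eqref{eq:balance}, the difference in \eqref{eq:M} equals $\sum_{k\le\nu}\int_{t_k}^{t_{k+1}}(\psi(t)-\psi(t_k))\,dt$, and $\psi$ has total variation at most $\Gamma$.
\end{proof}

The right-hand side of \eqref{eq:M} involves one interarrival time, however many jobs there are. This is what replaces the branching property.

\section{Large deviations of PS via the Lamperti transformation}\label{sec:LD}

In this section we assume that $\P(S>A)>0$. Otherwise the queue never holds more than one job.

\begin{theorem}\label{thm:LD}
For every $x\ge0$ we have $0<\theta_x^*<\infty$. Moreover
\[
\lim_{n\to\infty}\frac1n\log\P(Q\ge n)=\lim_{n\to\infty}\frac1n\log\P(|X|\ge n)=-\theta_0^*,
\]
and for every $x>0$,
\[
\lim_{t\to\infty}\frac1t\log\P(T(x)\ge t)=-\theta_x^*.
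\]
\end{theorem}

We prove the upper bounds in Section~\ref{sub:upper}. Section~\ref{sub:tilt} carries out a change of measure, and Section~\ref{sub:proof} completes the proof. Section~\ref{sub:bounds} gives bounds on $\theta^*_0$ that depend on $S$ only through its mean.

\subsection{Exponential moments}\label{sub:upper}

\begin{prop}\label{prop:upper}
If $\theta<\theta_0^*$, then $\E e^{\theta Q}$ and $\E e^{\theta|X|}$ are finite. If $x>0$ and $\theta<\theta_x^*$, then $\E e^{\theta T(x)}$ is finite.
\end{prop}

\begin{proof}
Let $0<\theta<\theta'<\theta_x^*$. By Lemma~\ref{lem:key}, there is $K$ such that the solution with parameter $\theta'$ and interarrival time $A\wedge K$ is integrable. In this proof $\varphi,\Psi,w$ and $H$ refer to that solution. The queue keeps its original interarrival times. By Lemma~\ref{lem:basic}(ii), one constant $\Gamma$ bounds the total variation of $\varphi\mathbf1_{[0,v]}$ for all $v$.

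\emph{First step.} Start the queue from a finite state $\chi$ together with one permanent job. We claim that
\begin{equation}\label{eq:perm}
\E e^{H}\le Ce^{\langle w(v,\cdot),\chi\rangle},
\end{equation}
with $C$ independent of $\chi$, $y$ and $v$. The identity \eqref{eq:balance} is pathwise, and holds for the present $\varphi$. Since $\psi\ge0$,
\[
\sum_{k\le\nu}\psi(t_k)(A_k\wedge K)\le\sum_{k\le\nu}\int_{t_k}^{t_k+A_k\wedge K}\psi+K\Gamma\le\int_0^\infty\psi+K\Gamma.
\]
Define $M$ as in Lemma~\ref{lem:balance}, with $A_k\wedge K$ in place of $A_k$. Then $\E M\le1$. The permanent job has weight $\Psi(v)\le\Psi(\infty)$, so \eqref{eq:balance} gives
\[
\log M\ge H-\langle w(v,\cdot),\chi\rangle-\Psi(\infty)-K\Gamma.
\]
This proves \eqref{eq:perm}.

\emph{Second step.} Let $Z$ and $\chi^y$ refer to the queue started with the permanent job alone. By Lemma~\ref{lem:mono}, this queue dominates the queue $\chi(\cdot)$ started empty. Its clock satisfies $V(t)\le t$. So for any nondecreasing function $g\ge0$ of the state,
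\[
\frac1t\int_0^tg(\chi(s))\,ds\le\frac1t\int_0^tZ(y)g(\chi^y)\,dy.
\]
Fatou's lemma yields
\begin{equation}\label{eq:cesaro}
\E g(\chi_\infty)\le\sup_y\E[Z(y)g(\chi^y)].
\end{equation}
For $x=0$, \eqref{eq:H} and \eqref{eq:perm} give $\sup_y\E e^{\theta'Z(y)}<\infty$. Hence $\E e^{\theta Q}<\infty$ by \eqref{eq:cesaro}, and $\E e^{\theta|X|}<\infty$ by Lemma~\ref{lem:palm}(i). Since $\theta_0^*>0$, we have also shown that each moment of $Z(y)$ is bounded in $y$.

\emph{Third step.} Let $x>0$ and $p=\theta/\theta'$. The function $f=w(x,\cdot)$ is bounded and nondecreasing. By \eqref{eq:H} and \eqref{eq:perm} with $v=y+x$, we have $\sup_y\E e^{\langle f,\chi^y\rangle}<\infty$. H\"older's inequality gives $\sup_y\E[Z(y)e^{p\langle f,\chi^y\rangle}]<\infty$. By \eqref{eq:cesaro} and Lemma~\ref{lem:palm}(i), $\E e^{p\langle f,X\rangle}<\infty$.

Until it leaves, a job of size $x$ behaves as a permanent job, and one more arrival at time $0$ can only delay it. Given $X$, the time $T(x)$ is thus stochastically smaller than $Y(x)$ for the queue started from $X$ and one permanent job. By \eqref{eq:perm} with $y=v=x$ and Jensen's inequality,
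\[
\E[e^{\theta T(x)}\mid X]\le\E[e^{\theta'T(x)}\mid X]^p\le Ce^{p\langle f,X\rangle}.\qedhere
\]
\end{proof}

\subsection{Change of measure}\label{sub:tilt}
We first create many jobs at a cost proportional to their number.

\begin{lemma}\label{lem:build}
There are $r_0>0$ and $C_0<\infty$ with the following property. For each $m\ge1$ there are an integer $j$ and an event $E_m\in\Fcal_j$, with $\P(E_m)\ge e^{-C_0m}$, on which the queue started empty satisfies $N>j$ and $X_{j+1}$ has at least $m$ residuals of size at least $r_0$.
\end{lemma}

\begin{proof}
Choose $a<a'$ with $\P(A\le a)\P(S\ge a')>0$. Put $r_0=(a'-a)/2$ and $j=\lceil ma'/r_0\rceil$. Let $E_m$ be the event that $A_k\le a$ and $S_k\ge a'$ for all $k\le j$. On $E_m$ we have $N>j$. By Lemma~\ref{lem:mono}, $X_{j+1}$ dominates the corresponding state of the queue with constant inputs $a$ and $a'$. That state has workload $2jr_0$, carried by at most $j$ jobs with residuals at most $a'$. So at least $jr_0/a'\ge m$ of these residuals are at least $r_0$.
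\end{proof}

Above the threshold, these jobs are worth more than they cost. The proof of the next lemma follows the G\"artner--Ellis argument~\cite{DZ}.

\begin{lemma}\label{lem:tilt}
Let $\theta_1>\theta_x^*$. There are $\theta\in(0,\theta_1)$, $v\ge0$ and $z>0$ such that the following holds, with $y=v$. For every $\varepsilon>0$ and all large $m$, the queue started from $m$ jobs with residual $r_0$ satisfies
\[
\P\Bigl(Y(v)\ge(z-\varepsilon)m,\ \max_{k\le\nu}A_k\le\varepsilon m\Bigr)\ge\exp\bigl(-\theta(z+\varepsilon)m+(C_0+1)m\bigr).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(iii), there is $v$ with $\Psi_{\theta_1}(v)<\infty$ and $w_{\theta_1}(v,r_0)>C_0+1$. The function $h(\theta)=w_\theta(v,r_0)$ is convex and left-continuous on $[0,\theta_1]$, and $h(0)=0$. Choose $\theta\in(0,\theta_1)$ at which $h$ is differentiable and $h(\theta)>C_0+1$. Put $z=h'(\theta)\ge h(\theta)/\theta>0$.

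For $\theta'\le\theta_1$, let $M_{\theta'}$ be the product of Lemma~\ref{lem:balance} built on $\varphi_{\theta'}$. Let $\widetilde\P$ be the law under which, given $\Fcal_{k-1}$, the pair $(S_k,A_k)$ is tilted by the $k$th factor of $M_\theta$ if $k\le\nu$, and is not tilted otherwise. On $\{\nu\le n\}$, its density on $\Fcal_n$ is $M_\theta$.

Under $\widetilde\P$, the conditional law of $A_k$ is that of $A$ tilted by $e^{-qA}$, for some $q$ between $0$ and $B=\sup_{[0,v]}\varphi_\theta$. Quantile coupling gives i.i.d.\ sequences $A_k^-\le A_k\le A_k^+$, where $A_k^+$ has the law of $A$ and $A_k^-$ has the law tilted by $e^{-BA}$. Fix an integer $J$ with $\E(A_1^-)\log(1+J)>v$. On $\{\nu>Jm\}$,
\[
v\ge b_{Jm+1}\ge\sum_{k\le Jm}\frac{A_k^-}{m+k},
\]
and the last sum converges in probability to $\E(A_1^-)\log(1+J)$. Also $m^{-1}\max_{k\le Jm}A_k^+\to0$ in probability, because $\E A<\infty$. Hence there is a sequence $\varepsilon_m\to0$ such that
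\[
G_m=\Bigl\{\nu\le Jm,\ \max_{k\le Jm}A_k\le\varepsilon_mm\Bigr\}
\]
satisfies $\widetilde\P(G_m)\to1$. By \eqref{eq:M}, for each $\theta'\le\theta_1$,
\begin{equation}\label{eq:logM}
\log M_{\theta'}=\theta'Y(v)-mh(\theta')+o(m)\qquad\text{uniformly on }G_m.
\end{equation}

We have $\widetilde\E[M_{\theta+\eta}/M_\theta;G_m]\le\E M_{\theta+\eta}\le1$. By \eqref{eq:logM}, for small $\eta>0$,
\[
\widetilde\P\bigl(G_m,\ Y(v)>(z+\varepsilon)m\bigr)\le\exp\bigl(m[h(\theta+\eta)-h(\theta)-\eta(z+\varepsilon)]+o(m)\bigr)\to0.
\]
Using $\theta-\eta$ in the same way gives $\widetilde\P(G_m,\ Y(v)<(z-\varepsilon)m)\to0$. So the event $G_m'=G_m\cap\{|Y(v)-zm|\le\varepsilon m\}$ has $\widetilde\P$-probability tending to $1$. By \eqref{eq:logM} again,
\[
\P(G_m')=\widetilde\E[M_\theta^{-1};G_m']\ge\exp\bigl(-\theta(z+\varepsilon)m+mh(\theta)-o(m)\bigr).
\]
The result follows because $h(\theta)>C_0+1$.
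\end{proof}

\subsection{Proof of Theorem~\ref{thm:LD}}\label{sub:proof}
Start the queue empty. Let $T_k(x)$ be the sojourn time that job $k$ would have if $S_k$ were replaced by $x$. By \eqref{eq:cycle},
\begin{equation}\label{eq:some}
\P(|X|\ge t)\ge\frac{\P(\exists k\le N:|X_k|\ge t)}{\E N},\qquad
\P(T(x)\ge t)\ge\frac{\P(\exists k\le N:T_k(x)\ge t)}{\E N}.
\end{equation}
On $E_m$ we have $|X_{j+1}|\ge m$ and $T_{j+1}(x)\ge m\min(x,r_0)$. So $|X|$ and $T(x)$ do not have all exponential moments, and Proposition~\ref{prop:upper} shows that $\theta_x^*<\infty$. We saw after Lemma~\ref{lem:key} that $\theta^*_x>0$. Proposition~\ref{prop:upper} and Markov's inequality give the upper bounds.

For the lower bounds, let $\theta_1>\theta_x^*$ and take $\theta,v,z$ from Lemma~\ref{lem:tilt}. Fix $\varepsilon>0$ with $2\varepsilon<z$ and $3\theta\varepsilon<1$. Consider a reduced queue that starts from $m$ jobs with residual $r_0$ and is driven by the inputs of index larger than $j$. On $E_m$ it is dominated by the original queue from time $t_{j+1}$ on. In particular, its first busy period lies within that of the original queue. The intersection of $E_m$ with the event of Lemma~\ref{lem:tilt} has probability at least
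\[
\exp(-\theta(z+\varepsilon)m+m)\ge\exp(-\theta(z-2\varepsilon)m).
\]
We now work on this intersection, and $Z,V,b_k$ refer to the reduced queue.

If $x=0$, the original queue holds at least $(z-\varepsilon)m$ jobs at some time in its first busy period. For large $m$, some job $k\le N$ therefore finds at least $(z-2\varepsilon)m$ jobs.

Let $x>0$. The reduced queue spends real time $Y(v)\ge(z-\varepsilon)m$ between the clock times $(v-x)^+$ and $v$, and its interarrival times there are at most $\varepsilon m$. So some job $k$ arrives in this window, and for the first such job
\[
\int_{b_k}^{b_k+x}Z(y)\,dy\ge(z-2\varepsilon)m.
\]
Give this job size $x$ in the original queue. Until it leaves, it behaves as a permanent job, so by Lemma~\ref{lem:mono} it is served at rate at most $dV/dt$ while the reduced queue is in its first busy period. Its sojourn time is therefore at least $(z-2\varepsilon)m$.

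In both cases, \eqref{eq:some} bounds the tail at $t=(z-2\varepsilon)m$ from below by $e^{-\theta t}/\E N$, for all large integers $m$. Hence the lower limits for $|X|$ and $T(x)$ are at least $-\theta>-\theta_1$. Let $\theta_1\downarrow\theta_x^*$. Lemma~\ref{lem:palm}(ii) transfers the bound from $|X|$ to $Q$. \qed

\subsection{Insensitive bounds on the decay rate}\label{sub:bounds}

\begin{corollary}\label{cor:bounds}
\textup{(i)} If $\E e^{-yA}\le\lambda/(\lambda+y)$ for all $y\ge0$, then $\theta_0^*\ge\log(1/\rho)$. If the reverse inequality holds for all $y\ge0$, then $\theta_0^*\le\log(1/\rho)$.

\textup{(ii)} If $c_a<\infty$, then
\[
\theta_0^*\ge\log\Bigl(1+\frac{1-\rho}{10(1+c_a^2)}\Bigr).
\]
\end{corollary}

\begin{proof}
The two hypotheses in (i) say that $\Lambda(\ell)\le\lambda(e^\ell-1)$ and $\Lambda(\ell)\ge\lambda(e^\ell-1)$, respectively. Since $\varphi_\theta$ is monotone in $\Lambda$, (i) follows from \eqref{eq:poisson}.

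For (ii), let $\lambda'=\lambda/(1-\delta/2)$ and $y_0=\lambda\delta/(1+c_a^2)$. For $0\le y\le y_0$,
\[
\frac1{\E e^{-yA}}-1\ge1-\E e^{-yA}\ge\frac y\lambda-\frac{(1+c_a^2)y^2}{2\lambda^2}\ge\frac y{\lambda'}.
\]
So the solution \eqref{eq:poisson} for Poisson arrivals of rate $\lambda'$ is a supersolution of \eqref{eq:volterra}, provided it is at most $y_0$. For the rate $\lambda'$ we have $\int u\le2/\delta$ and $u\le4\lambda'\le8\lambda$. If $e^\theta-1=\delta/(10(1+c_a^2))$, the denominator in \eqref{eq:poisson} is at least $4/5$, and the numerator is at most $4y_0/5$.
\end{proof}

\section{Mean queue length and heavy traffic}\label{sec:HT}

In this section $\E A^2<\infty$, and $S$ is arbitrary. Define
\[
\gamma(y)=u(y)+\int_0^\infty u(s)u(s+y)\,ds.
\]
Let $\bar\gamma=\langle\gamma,\chi_\infty\rangle/Q$ be the average of $\gamma$ over the jobs present, with $\bar\gamma=0$ if $Q=0$. By Lemma~\ref{lem:u} and the Cauchy--Schwarz inequality,
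\begin{equation}\label{eq:gamma}
0\le\gamma\le4\lambda+\|u\|_2^2\le4\lambda/\delta.
\end{equation}

\begin{theorem}\label{thm:mean}
We have
\begin{equation}\label{eq:mean}
\E Q=\frac\rho{1-\rho}+2\,\E\bigl[(R-\E A)\,\bar\gamma\bigr].
\end{equation}
In particular $\E Q\le(5+4c_a^2)/(1-\rho)$. If $\E[A-t;A>t]\le\E A\,\P(A>t)$ for all $t\ge0$, then $\E Q\le\rho/(1-\rho)$. If the reverse inequality holds for all $t\ge0$, then $\E Q\ge\rho/(1-\rho)$.
\end{theorem}

\begin{theorem}\label{thm:HT}
Fix $A$ and $S$ with mean $1$ and $\E A^2<\infty$. Let $Q_\rho$ be the stationary queue length when interarrival times are distributed as $A/\rho$. As $\rho\uparrow1$,
\[
(1-\rho)\E Q_\rho\to\frac{c_a^2+c_s^2}{1+c_s^2},
\]
where the limit is $1$ if $c_s=\infty$. In that case $(1-\rho)Q_\rho$ converges weakly to an exponential variable with mean $1$.
\end{theorem}

Taking $S$ deterministic, and then of infinite variance, shows that the order $(1+c_a^2)/(1-\rho)$ in Theorem~\ref{thm:mean} cannot be improved.

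Both theorems come from one identity. It uses the Poisson solution with a negative parameter as a test function for the renewal queue. Fix $\theta>0$, put $\eta=1-e^{-\theta}$, and from now on let
\[
\Psi=\theta+\log(e^{-\theta}+\eta W),\qquad\varphi=\frac{\eta u}{e^{-\theta}+\eta W},\qquad w(s,r)=\Psi(s)-\Psi(s-r).
\]
Then $\Psi=\theta m_0+\int_0^{\cdot}\varphi$. By \eqref{eq:renewal},
\begin{equation}\label{eq:neg}
\lambda\E[1-e^{-w(s,S)}]=\varphi(s),\qquad\varphi\le\theta u,\qquad\int\varphi=\log(1+\eta\rho/\delta).
\end{equation}
For a finite state $\chi$, define
\[
G_s(\chi)=e^{-\langle w(s,\cdot),\chi\rangle},\qquad I(\chi)=\int_0^\infty\varphi(s)G_s(\chi)\,ds,\qquad J(\chi)=\int_0^\infty(1-G_s(\chi))\,ds.
\]

\begin{lemma}\label{lem:bar}
Between arrivals, $I(\chi(t))$ is Lipschitz, and its derivative satisfies $0\le\dot I\le\theta^2(4\lambda+\|u\|_2^2)$. Moreover
\begin{equation}\label{eq:bar}
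\E\Bigl[\frac{1-e^{-\theta Q}}Q;Q>0\Bigr]-\delta\log\Bigl(1+\frac{\eta\rho}\delta\Bigr)=\frac1\lambda\E\int_0^\infty\varphi(s)^2G_s(X)\,ds-\E[R\dot I],
\end{equation}
where the last expectation is the cycle average defined as in \eqref{eq:cycle}.
\end{lemma}

\begin{proof}
Let $\chi$ have $n\ge1$ jobs, and let $\chi-h$ be the state after each has received service $h<\min_i\chi_i$. This takes real time $nh$. We have
\[
0\le I(\chi-h)-I(\chi)\le\sum_i\int\varphi(s)\bigl(w(s,\chi_i)-w(s,\chi_i-h)\bigr)ds\le nh\bigl(\theta\|\varphi\|_\infty+\|\varphi\|_2^2\bigr).
\]
Since $w(s,0)=0$, $I$ is continuous at departures. With \eqref{eq:neg} and Lemma~\ref{lem:u}, this proves the first assertion.

As $\int w(s,r)\,ds=r\Psi(\infty)$, the function $J$ is finite and Lipschitz in the residuals. Also
\[
G_s(\chi-h)=G_{s+h}(\chi)\exp\Bigl(n\int_s^{s+h}\varphi\Bigr),\qquad G_{0+}(\chi)=e^{-\theta n}.
\]
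So the right derivative of $J(\chi-h)$ at $h=0$ is $-(1-e^{-\theta n})-nI(\chi)$.

Let $U(t)=R(t)I(\chi(t))-J(\chi(t))$. Between arrivals, for almost every $t$,
\[
\dot U=\frac{1-e^{-\theta Q(t)}}{Q(t)}+R(t)\dot I\quad\text{if }Q(t)>0,\qquad\dot U=-\int\varphi\quad\text{if }Q(t)=0.
\]
At time $t_k$, $U$ jumps by $A_kI(X_k+S_k)-(J(X_k+S_k)-J(X_k))$, which is at most $\Psi(\infty)(A_k+S_k)$ in absolute value. By \eqref{eq:neg}, the conditional mean of this jump given $\Fcal_{k-1}$ is
\[
\frac1\lambda\int\varphi G_s(X_k)\Bigl(1-\frac\varphi\lambda\Bigr)ds-\int G_s(X_k)\frac\varphi\lambda\,ds=-\frac1{\lambda^2}\int\varphi^2G_s(X_k)\,ds.
\]
For the queue started empty, $U$ vanishes at $0-$ and at $t_{N+1}-$. So over one cycle the jumps and the integral of $\dot U$ sum to zero. Both are integrable, because $\E N<\infty$ and $\E A^2<\infty$. Take expectations and use \eqref{eq:cycle}.
\end{proof}

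\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Divide \eqref{eq:bar} by $\theta^2$ and let $\theta\downarrow0$. Since $\P(Q>0)=\rho$, monotone convergence gives
\[
\theta^{-2}\Bigl(\theta\rho-\E\Bigl[\frac{1-e^{-\theta Q}}Q;Q>0\Bigr]\Bigr)\to\frac{\E Q}2.
\]
Also $\delta\log(1+\eta\rho/\delta)=\theta\rho-\theta^2\rho/(2\delta)+o(\theta^2)$. So the left-hand side of \eqref{eq:bar}, divided by $\theta^2$, tends to $\rho/(2\delta)-\E Q/2$.

Next, $\varphi/\theta\to u$ and $w(s,r)/\theta\to W(s)-W(s-r)$, and each is bounded by its limit. The first term on the right of \eqref{eq:bar}, divided by $\theta^2$, therefore tends to $\|u\|_2^2/\lambda$. Similarly, for each state $\chi$,
\[
\theta^{-2}\Bigl(\int\varphi-I(\chi)\Bigr)\to\sum_i\int u(s)\bigl(W(s)-W(s-\chi_i)\bigr)ds=\sum_i\int_0^{\chi_i}\gamma.
\]
The functions $\dot I/\theta^2$ are uniformly bounded. So on each interarrival interval they converge weakly to $\langle\gamma,\chi(t)\rangle/Q(t)$, read as $0$ when $Q(t)=0$. Dominated convergence over the cycle gives $\theta^{-2}\E[R\dot I]\to\E[R\bar\gamma]$. Hence
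\[
\E Q=\rho/\delta+2\E[R\bar\gamma]-2\|u\|_2^2/\lambda.
\]
By \eqref{eq:little} and \eqref{eq:renewal}, $\E\bar\gamma=\int u\,(\lambda\bar F+\lambda\bar F*u)=\|u\|_2^2$. This proves \eqref{eq:mean}.

By \eqref{eq:gamma}, $2\E[R\bar\gamma]\le4(1+c_a^2)/\delta$, which gives the upper bound. By \eqref{eq:palm}, the last term of \eqref{eq:mean} is the integral over $t$ of $\E[A-t-\E A;A>t]$ against a nonnegative function. This gives the two comparisons.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HT}]
Here $\lambda=\rho$, and $\bar F$ is a probability density. Let $f(\xi)=\int e^{i\xi y}\bar F(y)\,dy$, which is square integrable, and let $\beta=\E S^2/2=(1+c_s^2)/2\in(0,\infty]$. As $\xi\to0$,
\[
\frac{\operatorname{Im}f(\xi)}\xi=\frac{\E(1-\cos\xi S)}{\xi^2}\to\beta,
\]
and $(1-f(\xi))/\xi\to-i\beta$ if $\beta<\infty$. So there is $\xi_0>0$ such that $|1-\rho f(\xi)|^2\ge\delta^2+c\xi^2$ for $|\xi|\le\xi_0$ and $\rho\ge1/2$. Also $\sup_{|\xi|\ge\xi_0}|f(\xi)|<1$. By Plancherel's theorem,
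\[
\delta\int_0^\infty u(s)u(s+y)\,ds=\frac\delta{2\pi}\int\frac{\rho^2|f(\xi)|^2\cos\xi y}{|1-\rho f(\xi)|^2}\,d\xi.
\]
The region $|\xi|\ge\xi_0$ contributes $O(\delta)$. In the rest, substitute $\xi=\delta z$ and use dominated convergence. The limit is $(2\pi)^{-1}\int(1+\beta^2z^2)^{-1}dz=1/(2\beta)$, read as $0$ if $\beta=\infty$. Thus $\delta\|u\|_2^2\to1/(2\beta)$, and $\delta\gamma(y)\to1/(2\beta)$ for every $y$.

By \eqref{eq:gamma}, $\delta\gamma\le4$. So \eqref{eq:little} and $\P(Q_\rho=0)=\delta$ give $\delta\bar\gamma\to1/(2\beta)$ in probability. The law of $\rho R$ does not depend on $\rho$, and has mean $(1+c_a^2)/2$. Now \eqref{eq:mean} yields
\[
\delta\,\E Q_\rho\to1+\frac{c_a^2-1}{2\beta},
\]
which is the first assertion.

Suppose that $\beta=\infty$, and take $\theta=z\delta$ in \eqref{eq:bar}, with $z>0$ fixed. The right-hand side is $O(\delta^2(1+\|u\|_2^2))=o(\delta)$. Dividing by $\delta$,
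\[
\E\Bigl[\frac{1-e^{-z\delta Q_\rho}}{\delta Q_\rho};Q_\rho>0\Bigr]\to\log(1+z).
\]
The family $(\delta Q_\rho)$ is tight by Theorem~\ref{thm:mean}. The function $q\mapsto(1-e^{-zq})/q=\int_0^ze^{-z'q}dz'$ is bounded and continuous on $[0,\infty)$. Hence any weak limit $Q^*$ satisfies $\int_0^z\E e^{-z'Q^*}dz'=\log(1+z)$ for all $z>0$. Differentiating gives $\E e^{-zQ^*}=1/(1+z)$.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection*{Exponential service times}
The $GI/M/1$ queue provides a check on Theorem~\ref{thm:LD}. Let $S$ be exponential with rate $\mu$, and let $\sigma\in(0,1)$ solve $\sigma=\E e^{-\mu(1-\sigma)A}$. For $\theta=\log(1/\sigma)$, the constant function $\varphi=\mu(1-\sigma)$ solves \eqref{eq:intro}. It is bounded and not integrable, so Lemma~\ref{lem:key}(i) gives $\theta_0^*=\log(1/\sigma)$. This is the classical value.

\subsection*{What remains of insensitivity}
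The example shows that the decay rate need not be a function of the load once arrivals are not Poisson. Three weaker forms of insensitivity persist. The tail is exponential for every service distribution. The decay rate and the mean satisfy bounds that involve $S$ only through $\rho$. In heavy traffic, an infinite service variance removes the influence of the interarrival distribution altogether. Formula \eqref{eq:mean} explains this last effect: arrivals act on $\E Q$ through $\gamma$, and $(1-\rho)\gamma$ tends to $1/(1+c_s^2)$.

\subsection*{Limits of the results}
Theorem~\ref{thm:LD} gives logarithmic asymptotics only. We have not determined whether $e^{n\theta_0^*}\P(Q\ge n)$ converges, as it does when $A$ or $S$ is exponential. This would require a local limit theorem under the tilted law, together with the limit of the error in \eqref{eq:M}. Theorem~\ref{thm:HT} concerns the stationary law, and makes no claim about the convergence of processes.

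\appendix
\section*{Appendix: Proof of Lemma~\ref{lem:key}}

We return to the notation of Section~\ref{sec:volterra}.

\begin{proof}[Proof of \textup{(i)}]
We may assume that $\theta>0$. Write $\varphi_1,\Psi_1,w_1$ for the objects with parameter $\theta'$, and let $\varphi_1\le B$. Put $p=\theta/\theta'$ and $p'=(1+p)/2$. For fixed $s$, let
\[
\omega=w_1(s,S),\qquad\xi=\omega-\varphi_1(s)A,\qquad D(z)=e^z-1-\frac{e^{pz}-1}p.
\]
Then $\E e^\xi=1$, and $D(z)\ge c\min(z^2,1)$ for all real $z$. We construct an integrable supersolution as a concave function of $\Psi_1$.

\emph{First step.} We show that there is $s_0\ge x$ such that
\begin{equation}\label{eq:nondeg}
\E[\omega^2e^{p'\omega}]\le C\,\E D(\xi),\qquad s\ge s_0,
\end{equation}
with $C$ independent of $s$. Since $\P(S>A)>0$ and $\E S<\E A$, at least one of $A$ and $S$ is not constant. Let $(S',A')$ be an independent copy of $(S,A)$, and let $\xi'$ be the corresponding copy of $\xi$.

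If $A$ is not constant, take $s_0=x$. For small $c$, the event $\{A\ge A'+c,\ S\le S'\}$ has positive probability, and on it $\xi'-\xi\ge c\varphi_1(s)$. If $A$ is constant, choose $0<s_1<s_2$ with $\P(S\le s_1)\P(S\ge s_2)>0$, and take $s_0=x+s_2$. On $\{S\le s_1,\ S'\ge s_2\}$, \eqref{eq:harnack} gives
\[
\xi'-\xi\ge\int_{s-s_2}^{s-s_1}\varphi_1\ge c\varphi_1(s).
\]
In both cases $\P(|\xi|\ge c\varphi_1(s)/2)$ is bounded below, uniformly in $s\ge s_0$. Since $\varphi_1\le B$, it follows that $\varphi_1(s)^2\le C\,\E D(\xi)$.

Choose $a$ with $\P(A\le a)>0$. For $z\ge-Ba$ we have $z^2e^{p'z}\le CD(z)$ and $e^{p'z}\le C(1+D(z))$. On $\{A\le a\}$ we have $\xi\ge-Ba$ and $0\le\omega\le\xi+a\varphi_1(s)$, so that
\[
\omega^2e^{p'\omega}\le C\bigl(D(\xi)+\varphi_1(s)^2\bigr).
\]
As $\omega$ is independent of $A$, taking expectations on $\{A\le a\}$ proves \eqref{eq:nondeg}.

\emph{Second step.} Let $0<\varepsilon\le p'-p$ and $y_0=\Psi_1(s_0)$. Define $h$ by $h(0)=0$ and $h'(y)=pe^{-\varepsilon(y-y_0)^+}$. Then $\Psi=h\circ\Psi_1$ is bounded, and
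\[
\Psi(s)=\theta m_x(s)+\int_0^{s^+}\varphi,\qquad\varphi(s)=q\,\varphi_1(s),\qquad q=h'(\Psi_1(s))\le p.
\]
It suffices to show that $\E e^{w(s,S)-\varphi(s)A}\le1$ for all $s$. For $s\le s_0$ the exponent is $p\xi$, and Jensen's inequality applies. Let $s>s_0$. We have
\[
w(s,S)=\int_0^\omega h'(\Psi_1(s)-z)\,dz,\qquad q\le h'(\Psi_1(s)-z)\le\min(p,qe^{\varepsilon z}).
\]
Hence $w(s,S)\le p\omega$, and $0\le w(s,S)-q\omega\le q\varepsilon\omega^2e^{\varepsilon\omega}$. Therefore
\[
\E e^{w(s,S)-\varphi(s)A}\le\E e^{q\xi}+q\varepsilon\,\E[\omega^2e^{p'\omega}].
\]
The quotient $(e^{qz}-1)/q$ is nondecreasing in $q$, and $\E e^\xi=1$. So $\E e^{q\xi}\le1-q\,\E D(\xi)$. By \eqref{eq:nondeg}, the right-hand side of the last display is at most $1$ once $C\varepsilon\le1$. Thus $\varphi$ is an integrable supersolution, and $\varphi_\theta\le\varphi$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
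Let $\Lambda_K$ correspond to $A\wedge K$, and mark with a tilde the objects built on $\Lambda_K$ and $\theta+1/K$. Then $\tilde\varphi\ge\varphi$, and $\Lambda_K\to\Lambda$ locally uniformly. As long as $\tilde\Psi\le\Psi(\infty)+1$, we have $0\le\tilde\ell-\ell\le\tilde\Psi-\Psi$, and so $\tilde\varphi-\varphi\le o(1)+C(\tilde\Psi-\Psi)$. By Gronwall's lemma, $d\tilde\Psi\to d\Psi$ in total variation on each interval $[0,L]$ as $K\to\infty$.

Choose $\varepsilon>0$ with $e^{2\varepsilon}\rho<1$. By convexity, there is $\alpha\in(0,\varepsilon]$ such that $\Lambda_K(l)\le e^\varepsilon\lambda l$ for $l\le2\alpha$ and all large $K$. Put $C_1=e^{\Psi(\infty)+1}$ and
\[
e_1=\int_{[0,L]}\bar F(L-y)\,d\tilde\Psi(y),\qquad e_2=\int_{[0,L]}\E(S-L+y)^+\,d\tilde\Psi(y).
\]
With $\Psi$ in place of $\tilde\Psi$, both integrals tend to $0$ as $L\to\infty$, by dominated convergence. So we can choose $L\ge x$ such that, for all large $K$,
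\[
\tilde\Psi(L)\le\Psi(\infty)+1,\qquad C_1e_1\le\alpha,\qquad e^{2\varepsilon}\lambda C_1e_2<(1-e^{2\varepsilon}\rho)\alpha.
\]

Let $\Delta(s)=\int_L^s\tilde\varphi$, and consider $s\ge L$ with $\Delta(s)\le\alpha$. Split $\tilde w(s,S)=w'(s)+w''(s)$, according to the parts of $(s-S,s]$ that lie up to $L$ and after $L$. Then $w'\le\tilde\Psi(L)$ and $w''\le\alpha$, and
\[
\E w'(s)\le e_1,\qquad\int_L^\infty\E w'=e_2,\qquad\int_L^s\E w''\le\E S\,\Delta(s).
\]
It follows that $\tilde\ell(s)\le\alpha+C_1e_1\le2\alpha$. Hence
\[
\tilde\varphi(s)\le e^\varepsilon\lambda\,\E[e^{\tilde w(s,S)}-1]\le e^{2\varepsilon}\lambda\bigl(C_1\E w'(s)+\E w''(s)\bigr).
\]
Integrating gives $\Delta(s)\le e^{2\varepsilon}\lambda C_1e_2+e^{2\varepsilon}\rho\,\Delta(s)$, so that $\Delta(s)<\alpha$. By continuity and Lemma~\ref{lem:basic}(i), $\Delta$ never reaches $\alpha$. Thus $\tilde\varphi$ is integrable.
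\end{proof}

\begin{thebibliography}{99}

\bibitem{Asmussen} S. Asmussen (2003). \emph{Applied Probability and Queues}, 2nd ed. Springer, New York.

\bibitem{BB} A. Brandt and M. Brandt (2006). A sample path relation for the sojourn times in $G/G/1$-PS systems and its applications. \emph{Queueing Syst.} \textbf{52}, 281--286.

\bibitem{BDM} A. Braverman, J. G. Dai and M. Miyazawa (2017). Heavy traffic approximation for the stationary distribution of a generalized Jackson network: the BAR approach. \emph{Stoch. Syst.} \textbf{7}, 143--196.

\bibitem{DZ} A. Dembo and O. Zeitouni (1998). \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer, New York.

\bibitem{EZ} R. Egorova and B. Zwart (2007). Tail behavior of conditional sojourn times in processor-sharing queues. \emph{Queueing Syst.} \textbf{55}, 107--121.

\bibitem{G92} S. Grishechkin (1992). On a relationship between processor-sharing queues and Crump--Mode--Jagers branching processes. \emph{Adv. in Appl. Probab.} \textbf{24}, 653--698.

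\bibitem{G94} S. Grishechkin (1994). $GI/G/1$ processor sharing queue in heavy traffic. \emph{Adv. in Appl. Probab.} \textbf{26}, 539--555.

\bibitem{Gromoll} H. C. Gromoll (2004). Diffusion approximation for a processor sharing queue in heavy traffic. \emph{Ann. Appl. Probab.} \textbf{14}, 555--611.

\bibitem{Kelly} F. P. Kelly (1979). \emph{Reversibility and Stochastic Networks}. Wiley, Chichester.

\bibitem{King62} J. F. C. Kingman (1962). Some inequalities for the queue $GI/G/1$. \emph{Biometrika} \textbf{49}, 315--324.

\bibitem{King64} J. F. C. Kingman (1964). A martingale inequality in the theory of queues. \emph{Proc. Cambridge Philos. Soc.} \textbf{60}, 359--361.

\bibitem{KY} M. Yu. Kitayev and S. F. Yashkov (1979). Analysis of a single-channel queueing system with the discipline of uniform sharing of a device. \emph{Engrg. Cybernetics} \textbf{17}, 42--49.

\bibitem{Lambert} A. Lambert (2010). The contour of splitting trees is a L\'evy process. \emph{Ann. Probab.} \textbf{38}, 348--395.

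\bibitem{LS} A. Lambert and F. Simatos (2015). Asymptotic behavior of local times of compound Poisson processes with drift in the infinite variance case. \emph{J. Theoret. Probab.} \textbf{28}, 41--91.

\bibitem{LSZ} A. Lambert, F. Simatos and B. Zwart (2013). Scaling limits via excursion theory: Interplay between Crump--Mode--Jagers branching processes and processor-sharing queues. \emph{Ann. Appl. Probab.} \textbf{23}, 2357--2381.

\bibitem{MZ} M. Mandjes and B. Zwart (2006). Large deviations of sojourn times in processor sharing queues. \emph{Queueing Syst.} \textbf{52}, 237--250.

\bibitem{Miyazawa} M. Miyazawa (1994). Rate conservation laws: a survey. \emph{Queueing Syst.} \textbf{15}, 1--58.

\bibitem{Sengupta} B. Sengupta (1992). An approximation for the sojourn-time distribution for the $GI/G/1$ processor-sharing queue. \emph{Stochastic Models} \textbf{8}, 35--57.

\bibitem{Xu} W. Xu (2024). Stochastic Volterra equations for the local times of spectrally positive stable processes. \emph{Ann. Appl. Probab.} \textbf{34}. arXiv:2105.02349.

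\bibitem{Zwart} B. Zwart (2022). Conjectures on symmetric queues in heavy traffic. \emph{Queueing Syst.} \textbf{100}, 369--371.

\end{thebibliography}

\end{document}
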